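# Pointwise good reduction and the $p$-adic maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gatine, extending work of Cadoret and Tamagawa, proved that pointwise good reduction implies global good reduction for families of curves, polarized abelian varieties, polarized K3 surfaces and cubic fourfolds over a $p$-adic field. In the last three cases the ramification index is assumed to be at most $p-1$. We give a short direct proof. It uses no Shimura varieties, no Kuga–Satake construction, no finite flat group schemes and no monodromy criterion for good reduction. For cubic fourfolds, and for smooth hypersurfaces in general, it removes the ramification hypothesis.

## 1. Introduction

### 1.1. The theorem

Let $F/\mathbb Q_p$ be a finite extension with ring of integers $O$, uniformizer $\pi$ and ramification index $e$. Let $k$ be an algebraic closure of $O/\pi$. Let $S$ be a smooth scheme or algebraic space over $O$, with generic fibre $X$.

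Call a morphism $f\colon X\to M$ to an $O$-stack *pointwise integral* if, for every finite extension $F'/F$ with ring of integers $O'$ and every $x\in S(O')$, the point $f(x_{F'})$ extends to $M(O')$.

**Theorem.** *Let $M$ be the moduli stack over $O$ of one of the following:*

* *(a) smooth proper geometrically connected $n$-pointed curves of genus $g$, with $2-2g<n$;*
* *(b) polarized abelian schemes of any given dimension and degree;*
* *(c) primitively polarized K3 surfaces of any given degree;*
* *(d) smooth hypersurfaces of degree $d\ge3$ in $\mathbb P^N$, with $N\ge 3$.*

*In cases (b) and (c), assume $p>2$ and $e\le p-1$. Then every pointwise integral morphism $X\to M$ extends to $S$.*

In (d), $M=[\mathrm{Hyp}/\mathrm{PGL}_{N+1}]$, where $\mathrm{Hyp}$ is the complement of the discriminant in the projective space of forms of degree $d$.

A family with pointwise good reduction defines a pointwise integral morphism, and an extension of this morphism is a model of the family over $S$. Here, as in [G, Remarks 3.4, 5.5, 5.7], good reduction refers to the varieties with their given structure. So the Theorem contains Gatine's main theorem [G, Theorem 1.1]. That result assumes $p>2$ throughout, and in (d) it treats cubic fourfolds with $e\le p-1$.

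### 1.2. Previous work

Cases (a) and (b) are due to Cadoret and Tamagawa [CT]. K3 surfaces and cubic fourfolds are due to Gatine, who also shows that the bound on $e$ is sharp in (b). To my knowledge, [G] contains the only earlier proof of all four cases.

That proof first extends a local system from $X$ to $S$, by the pointwise criterion of [CT]. It then uses:

* for curves, Stix's monodromy criterion [Sti];
* for abelian schemes, the Néron–Ogg–Shafarevich criterion and the purity theorem of Vasiu and Zink [VZ], which rests on the classification of finite flat group schemes;
* for K3 surfaces and cubic fourfolds, the inputs of the abelian case, the integral models of Shimura varieties of Kisin [Ki] and Madapusi Pera [MP2], and the étaleness of integral period maps [MP1]. The construction of these models has to be re-examined over a ramified base.

For unramified bases and under restrictions on $p$, related extension theorems are proved by Bakker–Shankar–Tsimerman [BST] and Madapusi–Youcis [MY], using integral $p$-adic Hodge theory.

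### 1.3. What is new

The new results are the proof, which uses none of the theorems in §1.2, and the stronger statement (d).

Section 2 shows that $f$ extends unless a fibre of its normalized graph over $S$ is infinite. This settles (d) at once. In the other cases, an infinite fibre produces a family over a blow-up of a two-dimensional regular local scheme, varying along some exceptional curve. This is impossible for curves. For abelian varieties and K3 surfaces we prove two incompatible inequalities:

* the Hodge bundle has positive degree on every nonconstant rational curve in the special fibre of the moduli space (Proposition 5);
* if $e\le p-1$, its total degree on the exceptional curves is at most zero (Proposition 8).

The second inequality is the main point. It is the maximum principle applied to periods. The bound on $e$ enters because it is exactly the condition that $|\pi^j/j!|<1$ for all $j\ge1$.

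Several ideas are borrowed. Reducing to exceptional curves goes back to Moret-Bailly [MB], and [BST] combines this reduction with Hodge-theoretic positivity. For finite étale covers, Lemma 2 is known; see Kerz–Schmidt [KS, Proposition 4.1] and [CT]. Proposition 5 also follows from ampleness of the Hodge bundle, proved for K3 surfaces through the Kuga–Satake construction [Ma, MP1]. Goldring [Go] obtains nefness from the two filtrations that we use. Lemmas 6 and 7 are forms of Dwork's Frobenius trick [K2] and Dwork's transfer theorem [Ked, §9.6]. We prove all of these statements in the form needed.

### 1.4. Standard results used

**(M1)** The four stacks are separated Deligne–Mumford stacks of finite type over $O$. See [DM], [Knd], [dJ], [R, Theorem 4.3.3] and [Be, Théorèmes 1.6, 1.7].

**(M2)** In cases (a)–(c), fix a prime $\ell\ge3$ different from $p$. Let $M'\to M$ be the finite étale torsor of bases of $H^1(-,\mathbb Z/\ell)$, or of $H^2(-,\mathbb Z/\ell)$ in case (c). Then $M'$ is an algebraic space. Indeed, the automorphism groups are finite and act faithfully on $\mathbb Z_\ell$-cohomology, hence also modulo $\ell$. For faithfulness in case (c), see [Hu, Chapter 15] and [Keu, Theorem 1.4].

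**(H)** Let $y\colon Y\to T$ be an abelian scheme ($w=1$) or a family of K3 surfaces ($w=2$). Then
$$H=H^w_{\rm dR}(Y/T)\qquad\text{and}\qquad G_i=R^{w-i}y_*\Omega^i_{Y/T}$$
are vector bundles, compatible with base change. The Hodge filtration of $H$ has graded pieces $G_i$, and its smallest nonzero step is the *Hodge bundle* $\omega=G_w$. In characteristic $p$ there is also the conjugate filtration
$$0=H_{-1}\subset H_0\subset\dots\subset H_w=H,\qquad H_i/H_{i-1}\cong \mathrm{Frob}^*G_i .$$
See [BBM, §2.5], [D1, §2] and [K1, §2.3].

**(C)** The unpolarized deformations of an abelian variety or K3 surface over $k$ are pro-represented by a power series ring $B=W(k)[[u_1,\dots,u_N]]$. The cohomology $H_B=H^w_{\rm dR}$ of the universal formal deformation, with its Gauss–Manin connection, is an *$F$-crystal*. We need only the following part of this notion: $H_B$ is free, the connection is integrable, and there is a horizontal map $\varphi^*H_B\to H_B$ that becomes invertible over $B[1/p]$. Here $\varphi$ acts by the Frobenius $\sigma$ on $W(k)$ and by $u_i\mapsto u_i^p$. See [D1] and [D2, §2].

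We also use the following general facts.

* *Chow's lemma.* A separated Deligne–Mumford stack of finite type over a noetherian affine scheme receives a proper surjection from a quasi-projective scheme [Ol]. For an integral algebraic space, the surjection can be taken birational [Knt, IV.3.1].
* *Coarse spaces.* Such a stack has a separated coarse moduli space of finite type [KM].
* *Zariski–Nagata purity.* A dominant quasi-finite morphism from an integral normal scheme to an integral regular noetherian scheme is étale if it is étale in codimension at most one [SGA1, X.3.1].
* *Elimination of indeterminacy.* A proper birational scheme over a two-dimensional regular local scheme is dominated by a finite sequence of blow-ups at closed points [St, Tag 0C5H].

## 2. The normalized graph

In this section $M$ is any separated Deligne–Mumford stack of finite type over $O$, and $f\colon X\to M$ is pointwise integral.

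The map $(\mathrm{id},f)\colon X\to X\times M$ is finite, since it is a base change of the diagonal of $M$. Let $\Gamma$ be the normalization of $S\times M$ in $X$, and let $q\colon\Gamma\to S$ be the projection. Then $\Gamma$ is normal, flat over $O$ and finite over $S\times M$, and its generic fibre is $X$.

If $f$ extends to $S$, the graph $S\to S\times M$ is finite and $S$ is normal, so $\Gamma=S$. Thus **$f$ extends if and only if $q$ is an isomorphism**. This condition is étale local on $S$, so we assume that $S$ is affine and connected.

Since $\Gamma\to S\times M$ is finite, pointwise integrality gives:

$$\text{every point of }S(O')\text{ lifts to }\Gamma(O').\tag{1}$$

Recall also that on a flat $O$-scheme of finite type, every closed point of the special fibre is the reduction of an $O'$-point for some finite $F'/F$.

**Lemma 1.** *The morphism $q$ is proper.*

*Proof.* By Chow's lemma there is a proper surjection $P\to\Gamma$ with $P$ quasi-projective over $S$. Replacing $P$ by the closure of its generic fibre, we may assume that it is $O$-flat. Let $\bar P$ be its closure in a projective space over $S$. Since $P_F$ is proper over $X$, we have $P_F=\bar P_F$.

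A closed point of the special fibre of $\bar P$ is the reduction of some $z\in\bar P(O')$. By (1), the image of $z_{F'}$ in $\Gamma$ extends to $O'$. Since $P\to\Gamma$ is proper, $z_{F'}$ extends to $P(O')$, and this extension equals $z$. Hence $P=\bar P$. So $P$ is proper over $S$, and therefore so is $\Gamma$. ∎

In particular, if $q$ has an infinite fibre, then it has one over a point of $S(k)$, by semicontinuity of fibre dimension.

**Lemma 2.** *If $q$ has finite fibres, it is an isomorphism.*

*Proof.* The coarse space of $\Gamma$ is integral, and it is finite and birational over the normal scheme $S$. So it equals $S$. Hence two $k$-points of $\Gamma$ with the same image in $S$ are isomorphic.

Choose an étale surjection $V\to\Gamma$ from an affine scheme. Let $v\in V(k)$ lie in the regular locus of $V$, and let $x\in S(k)$ be its image. Write $O^{\rm nr}$ for the maximal unramified extension of $O$. By (1), every $O^{\rm nr}$-point of $S$ through $x$ lifts to $\Gamma$. The reduction of the lift is isomorphic to the image of $v$. By Hensel's lemma, the point lifts further to an $O^{\rm nr}$-point of $V$ through $v$.

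Such points exist because $S$ is smooth. Therefore $\pi\notin\mathfrak m_v^2$, and $V$ is smooth over $O$ at $v$. Moreover, every lift of $x$ to $O^{\rm nr}/\pi^2$ comes from an $O^{\rm nr}$-point, so it is the image of a lift of $v$. These two sets of lifts are torsors under $T_vV_k$ and $T_xS_k$. So the tangent map is surjective, and the quasi-finite map $V\to S$ is étale at $v$.

This map is also étale on the generic fibre. It is thus étale on the regular locus of the normal scheme $V$, and by purity it is étale everywhere. So $q$ is étale. Its diagonal is finite étale and is an isomorphism on the dense generic fibre, hence is an isomorphism. Thus $q$ is a surjective étale monomorphism, that is, an isomorphism. ∎

**Lemma 3.** *Let $M'\to M$ be a torsor under a finite group $G$. If pointwise integral morphisms to $M'$ extend for every smooth $S$, the same holds for $M$.*

*Proof.* The composite $X\to M\to BG$ is pointwise integral. Its normalized graph is finite over $S\times BG$, so it has finite fibres over $S$. By Lemma 2, the torsor $X'=X\times_MM'$ extends to a $G$-torsor $S'\to S$. The map $X'\to M'$ is pointwise integral because $M'\to M$ is finite, so it extends to $S'$. Thus $f$ extends étale locally on $S$, and hence extends. ∎

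Let $\breve O$ be the completion of $O^{\rm nr}$, and put $R=\breve O[[t]]$. By a *blow-up of $R$* we mean a scheme $Z$ obtained from $\operatorname{Spec}R$ by a nonempty finite sequence of blow-ups at closed points. Its fibre over the closed point is a connected union of exceptional curves $E_i\cong\mathbb P^1_k$.

**Lemma 4.** *Suppose that $M$ is an algebraic space and that $f$ does not extend. Then there are a blow-up $Z$ of $R$ and an $O$-morphism $Z\to M$ that is nonconstant on some $E_i$.*

*Proof.* Base change $S$, $\Gamma$ and $M$ to $\breve O$. By Lemma 2, $q$ has an infinite fibre $\Gamma_x$ with $x\in S(k)$. Write $\widehat{\mathcal O}_{S,x}=\breve O[[t_1,\dots,t_n]]$.

By Lemma 1, the section $t_1=\dots=t_n=0$ lifts to a point $z_0\in\Gamma(\breve O)$. Since $\Gamma_x\to M_k$ is finite, some $k$-point of $\Gamma_x$ has a different image in $M(k)$ from the reduction of $z_0$. By flatness, this point is the reduction of some $z_1\in\Gamma(O')$, where $O'$ is the ring of integers of a finite extension of $\breve O[1/p]$.

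If $\varpi$ is a uniformizer of $O'$, then $O'=\breve O[\varpi]$. So the coordinates of $q(z_1)$ have the form $h_i(\varpi)$ with $h_i\in t\breve O[t]$. The $h_i$ define a map $\operatorname{Spec}R\to S$ that sends the points $t=0$ and $t=\varpi$ to $q(z_0)$ and $q(z_1)$.

The pullback of $q$ to $\operatorname{Spec}R$ is proper and is an isomorphism over $R[1/p]$. By Chow's lemma and elimination of indeterminacy, the map $\operatorname{Spec}R[1/p]\to\Gamma$ extends to a blow-up $Z$ of $R$. The points $t=0$ and $t=\varpi$ lift to $Z$, and the lifts map to $z_0$ and $z_1$. Hence the connected set $\bigcup E_i$ has at least two points in its image in $M_k$. ∎

## 3. Hypersurfaces and curves

**Proof of (d).** The variety $\mathrm{Hyp}_k$ is affine, and $\mathrm{PGL}_{N+1}$ acts on it with finite stabilizers. So all orbits are closed, and invariant functions separate them [GIT, Chapter 1 and its Appendix]. Thus $M_k$ maps to an affine variety, injectively on isomorphism classes of $k$-points.

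For $x\in S(k)$, the fibre $\Gamma_x$ is proper by Lemma 1, so its image in this affine variety is finite. Since $\Gamma_x\to M_k$ is finite, $\Gamma_x$ is finite. Lemma 2 now applies. ∎

**Proof of (a).** By Lemmas 3 and 4, it suffices to show that every map $\mathbb P^1_k\to M'_k$ is constant, with $M'$ as in (M2). This is classical (see Szpiro [Sz]); here is a proof.

For $g=0$, the space $M'$ is affine. For $g\ge1$, let $Y\to\mathbb P^1_k$ be the underlying family of curves. We claim that its closed fibres $Y_x$ are all isomorphic. For $g=1$ this holds because the $j$-invariant is constant.

Let $g\ge2$, and use $\mathbb Q_\ell$-cohomology. Since $\mathbb P^1_k$ is simply connected and the class of a fibre is nonzero, the Leray spectral sequence gives $b_1(Y)=2g$ and $b_2(Y)\le2$. So the nondegenerate intersection form on $H^2(Y)$ has at most two isotropic lines. Every cup product of two classes in $H^1(Y)$ is isotropic. As $H^1(Y)\times H^1(Y)$ is Zariski irreducible, all these products lie in a single isotropic subspace.

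Now $H^2(\operatorname{Alb}Y)=\Lambda^2H^1(\operatorname{Alb}Y)$. So an ample class on $\operatorname{Alb}Y$ pulls back to a class of square zero on $Y$, and the Albanese image of $Y$ is a curve. Let $C$ be its normalization. The isomorphism $H^1(\operatorname{Alb}Y)\to H^1(Y)$ factors through $H^1(C)$, so $C$ has genus at least $g$. The maps $Y_x\to C$ all have the same degree, which is positive because $\mathbb P^1$ does not dominate $C$. By the Hurwitz formula they are purely inseparable. Hence $Y_x^{(p^j)}\cong C$ with $j$ independent of $x$, which proves the claim.

Forget all the marked points, except the first when $g=1$. The resulting map to the fine moduli space with level structure has finite image, so it is constant. Thus $Y\cong Y_0\times\mathbb P^1$. The marked points are maps $\mathbb P^1\to Y_0$, and these are constant since $g\ge 1$. ∎

## 4. The Hodge bundle on a rational curve

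**Proposition 5.** *Let $p>2$, and let $M'$ be as in (M2), in case (b) or (c). Then $\omega$ has positive degree along every nonconstant map $\mathbb P^1_k\to M'_k$.*

*Proof.* By Lüroth's theorem we may assume that the map is birational onto its image, so that its differential is nonzero. Let $y\colon Y\to\mathbb P^1$ be the family. Polarizations and level structures extend to a first-order deformation in at most one way. So the Kodaira–Spencer map
$$\mathcal O(2)=T_{\mathbb P^1}\longrightarrow R^1y_*T_{Y/\mathbb P^1}\cong G_w^\vee\otimes G_{w-1}$$
is nonzero. Here we used $T_{Y/\mathbb P^1}\cong y^*\omega^\vee\otimes\Omega^{w-1}_{Y/\mathbb P^1}$. It follows that the $G_i$ are not all trivial bundles.

Suppose that $\deg\omega\le0$. The two filtrations in (H) give $\deg H=p\deg H$, so $\deg H=0$. If $w=2$, Serre duality gives $G_0=G_2^\vee$, so $\deg G_1=0$. In both cases $\deg G_0=-\deg\omega\ge0$, and hence $\deg H_i\ge0$ for all $i$.

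For a bundle $\mathcal E=\bigoplus\mathcal O(a_j)$, put $d^+(\mathcal E)=\sum\max(a_j,0)$. This is the largest degree of a subsheaf of $\mathcal E$, so it is subadditive in extensions. Let $\mu=\max_i d^+(G_i)$.

The preimage in $H_i$ of the positive part of $\mathrm{Frob}^*G_i$ has degree $\deg H_{i-1}+p\,d^+(G_i)$. Therefore
$$p\mu\ \le\ d^+(H)\ \le\ \sum_i d^+(G_i)\ \le\ 2\mu .$$
The last inequality holds because at most two terms of the sum are nonzero: when $w=2$, the bundle $G_2=\omega$ has rank one and degree at most zero.

As $p>2$, we get $\mu=0$. The degrees of the $G_i$ sum to zero, so every $G_i$ is trivial. This is a contradiction. ∎

## 5. The Hodge bundle on a blow-up

We evaluate power series at points with coordinates in $\mathbb C_p$, and use the maximum norm on vectors and matrices. Put $r_0=|p|^{1/(p-1)}$. By Legendre's formula, $|\alpha!|\ge r_0^{|\alpha|-1}$ for every nonzero multi-index $\alpha$.

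**Lemma 6.** *Fix a basis of an $F$-crystal over $B=W(k)[[u_1,\dots,u_N]]$. Let $U(u)$ be the matrix of formal horizontal sections with $U(0)=1$. Then $U$ and $U^{-1}$ converge on the open unit polydisc $\Delta$. Moreover, there is $r>r_0$ such that*
$$|U(b)U(a)^{-1}-1|<1\qquad\text{for all }a,b\in\Delta\text{ with }|a-b|\le r .$$

*Proof.* The connection is defined over $B$, so $\partial^\alpha U=N_\alpha U$ for matrices $N_\alpha$ over $B$. Hence $U$ converges for $|u|<r_0$, and the dual connection gives the same for $U^{-1}$. Let $\Phi$ be the matrix of Frobenius. It is invertible over $B[1/p]$, so $\Phi$ and $\Phi^{-1}$ are bounded on $\Delta$. Horizontality gives
$$U(u)=\Phi(u)\,U^\sigma(u^p)\,\Phi(0)^{-1}.\tag{2}$$
So convergence of $U^{\pm1}$ for $|u|<\rho$, where $\rho<1$, implies convergence for $|u|<\rho^{1/p}$. Thus $U^{\pm1}$ converge on $\Delta$.

For $a,b\in\Delta$, Taylor's formula reads
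$$T(b,a):=U(b)U(a)^{-1}=1+\sum_{\alpha\ne0}\frac{N_\alpha(a)}{\alpha!}(b-a)^\alpha,\qquad \Bigl|\frac{N_\alpha(a)}{\alpha!}\Bigr|\le r_0^{1-|\alpha|}.\tag{3}$$
In particular $|T(b,a)|\le1$ when $|b-a|\le r_0$. The same holds for the matrix $T^\sigma$ formed from $U^\sigma$.

Put $r_1=r_0^{1/p}>r_0$. If $|b-a|\le r_1$, then $|b^p-a^p|\le\max(r_1^p,|p|)=r_0$. By (2),
$$T(b,a)=\Phi(b)\,T^\sigma(b^p,a^p)\,\Phi(a)^{-1},$$
so $|T(b,a)|\le c$ for $|b-a|\le r_1$, with $c$ independent of $a$ and $b$. Cauchy's inequality then gives $|N_\alpha(a)/\alpha!|\le c\,r_1^{-|\alpha|}$.

So for $|b-a|\le r$, each term of degree $j\ge1$ in (3) has norm at most
$$\min\bigl(r_0(r/r_0)^j,\ c\,(r/r_1)^j\bigr).$$
Fix $r'\in(r_0,r_1)$ and $j_0\ge1$ with $c(r'/r_1)^{j_0}<1$. Then any $r\in(r_0,r')$ with $r_0(r/r_0)^{j_0}<1$ has the required property. ∎

Let $\mathcal D$ be the ring of power series over $\breve O[1/p]$ that converge on $|t|<1$. For fixed $\varepsilon\in(0,1)$, let $\mathcal A$ be the ring of Laurent series that converge on $\varepsilon<|t|<1$. Write $|\sum c_jt^j|_\rho=\max|c_j|\rho^j$. For $\rho\in|\mathbb C_p^\times|$, this is the maximum of the function on the circle $|t|=\rho$. The *maximum principle* is the observation that, for an element of $\mathcal D$, this norm is nondecreasing in $\rho$.

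**Lemma 7.** *If $P\in\mathrm{GL}_n(\mathcal A)$ and $P^{-1}P'$ has entries in $\mathcal D$, then $P$ has entries in $\mathcal D$.*

*Proof.* The matrices $Q_j=P^{-1}P^{(j)}$ satisfy $Q_{j+1}=Q_j'+Q_1Q_j$, so they have entries in $\mathcal D$. For every $\rho\in(\varepsilon,1)$,
$$|Q_j(0)/j!|\le|Q_j/j!|_\rho\le|P^{-1}|_\rho\,|P|_\rho\,\rho^{-j}.$$
Hence $P_0=\sum_j Q_j(0)t^j/j!$ has entries in $\mathcal D$. It is the formal solution of $P_0'=P_0Q_1$ with $P_0(0)=1$. So $P_0P^{-1}$ has derivative zero and nonzero determinant. It is therefore a constant invertible matrix. ∎

**Proposition 8.** *Assume $e\le p-1$. Let $Z$ be a blow-up of $R$, and let $Y\to Z$ be a family as in (b) or (c). Write $\operatorname{div}(\pi)=C+\sum m_iE_i$, where $C\cong\operatorname{Spec}k[[t]]$ is the strict transform of $\{\pi=0\}$. Then*
$$\delta:=\sum_i m_i\deg(\omega|_{E_i})\le0 .$$

*Proof.* Let $\nu$ be the rank of $\omega$. Then $L=\det\omega$ is a line subbundle of $\mathcal V=\Lambda^\nu H$. We will construct a vector of analytic functions on the open unit disc whose norm near the boundary is $|t|^{-\delta}$.

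*Step 1: a section with a pole of order $\delta$.* Let $z$ be the closed point of $C$. If $(t,\xi)$ are regular parameters at the closed point of the curve $\xi=0$, then after blowing up that point, $(t,\xi/t)$ are regular parameters at the closed point of its strict transform. Starting from $(t,\pi)$, we find that for some $m\ge1$,
$$A:=\widehat{\mathcal O}_{Z,z}=\breve O[[t,\xi]]/(t^m\xi-\pi).$$
Near $z$, the curve $C$ is given by $\xi=0$ and the exceptional locus by $t=0$.

Take $\varepsilon=|\pi|^{1/m}$. Substituting $\xi=\pi/t^m$ gives a map $A\to\mathcal A$ that extends $R\subset\mathcal D$. On the annulus, elements of $A$ have absolute value at most $1$. Elements of the maximal ideal have absolute value at most $\max(|t|,|\xi|)<1$.

The generic fibre of $Z$ is the spectrum of the principal ideal domain $R[1/p]$. Choose a generator $s$ of $L$ over this ring. After multiplying $s$ by a power of $\pi$, its divisor $D$ on $Z$ is supported on the $E_i$. Then
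$$0=D\cdot\operatorname{div}(\pi)=D\cdot C+\delta .$$
So $s=t^{-\delta}s_0$, where $s_0$ generates $L\otimes A$.

*Step 2: the periods of $s$ are analytic on the whole disc.* Apply (C) to the fibre $Y_z$. Fix a basis of $\Lambda^\nu H_B$, and let $U$ and $r$ be given by Lemma 6 for this $F$-crystal. The formal family over $A$ is induced by a local homomorphism $B\to A$, say $u_i\mapsto a_i$. This gives a basis of $\mathcal V\otimes A$, and we write $s$ and $s_0$ as column vectors in it. Since $L$ is a subbundle, one entry of $s_0$ is a unit of $A$. So $|s_0|=1$ at every point of the annulus.

The Gauss–Manin connection is compatible with base change and completion. So the columns of the invertible matrix $U(a)$ are horizontal sections of $\mathcal V\otimes\mathcal A$ for $d/dt$.

Choose also a basis of $\mathcal V$ over $R[1/p]$, and let $J$ be the matrix expressing it in the first basis. In the second basis, the horizontal sections are the columns of $J^{-1}U(a)$, and the connection matrix has entries in $R[1/p]\subset\mathcal D$. So $P=U(a)^{-1}J$ satisfies the hypothesis of Lemma 7, and has entries in $\mathcal D$. The vector $J^{-1}s$ has entries in $R[1/p]$. Hence $U(a)^{-1}s=P\,J^{-1}s$ has entries in $\mathcal D$.

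*Step 3: the maximum principle.* Since $A/\xi A=k[[t]]$, we can choose $b_i\in tR$ with $b_i\equiv a_i \pmod{\xi A}$. Then $U(b)$ has entries in $\mathcal D$. By Step 2, so does the vector
$$\eta=U(b)\,U(a)^{-1}s=t^{-\delta}\,U(b)U(a)^{-1}s_0 .$$

The hypothesis $e\le p-1$ says that $|\pi|\le r_0$, and $r_0<r$. So at every point with $|t|=\rho$ close enough to $1$,
$$|a-b|\le|\xi|=|\pi|\rho^{-m}\le r .$$
At such a point, Lemma 6 gives $|U(b)U(a)^{-1}s_0|=|s_0|=1$. Hence $|\eta|_\rho=\rho^{-\delta}$ for $\rho$ close to $1$. By the maximum principle, $\delta\le0$. ∎

## 6. Abelian varieties and K3 surfaces

**Proof of (b) and (c).** By Lemma 3 we may replace $M$ by the algebraic space $M'$ of (M2). Suppose that a pointwise integral morphism to $M'$ does not extend. Lemma 4 gives a blow-up $Z$ of $R$ and a map $Z\to M'$ that is nonconstant on some $E_i$.

The degree of $\omega$ is zero on every $E_i$ where the map is constant. It is positive on the others, by Proposition 5. All the multiplicities $m_i$ are positive, so $\sum m_i\deg(\omega|_{E_i})>0$. This contradicts Proposition 8, and completes the proof of the Theorem. ∎
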